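\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\LT}{\mathbf LT}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Twisting functors and faithful braid group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

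\begin{abstract}
We study twisting functors for a quantized symmetrizable Kac--Moody algebra over a commutative $\Z[v,v^{-1}]$-algebra $R$. The derived functors always satisfy the braid relations. They are autoequivalences of the derived category $\cO$ if and only if almost all cyclotomic polynomials are invertible in $R$, and then the braid group acts faithfully. Over the fields where this condition fails, the functors are exact and idempotent.
\end{abstract}

\section{Introduction}

Twisting functors go back to Arkhipov \cite{Ark}, and their quantum version to Andersen \cite{A1}. For complex semisimple Lie algebras, Khomenko and Mazorchuk \cite{KM} proved the braid relations, and Andersen and Stroppel \cite{AS} showed that the derived functors are autoequivalences on the principal block. Pedersen \cite{Ped} constructed the semiregular bimodules over $A=\Z[v,v^{-1}]$ in finite type, and obtained the braid relations for the underived functors over any $A$-algebra. The functors have since been used in characteristic $p$ \cite{A2}. These papers do not decide over which base rings the functors can be inverted, or whether they satisfy further relations. We settle both questions for every symmetrizable Kac--Moody algebra and every commutative $A$-algebra $R$.

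We first extend the main theorem of \cite{Ped} to this generality and to the derived functors, see Theorem~\ref{braid}. Let $q\in R$ be the image of $v$, and call $R$ \emph{admissible} if $\Phi_n(q)$ is invertible for all but finitely many of the cyclotomic polynomials $\Phi_n$. Theorem~\ref{equiv} says that a derived twisting functor is an autoequivalence of the derived category $\cO$ exactly when $R$ is admissible. Thus it is invertible over every field of characteristic $0$, at all roots of unity, and over every field in which $q$ is not a root of unity. It is not invertible over $A$, $\Z$ or $\Q[v,v^{-1}]$. Over the remaining fields the twisting functors are exact and satisfy the relations of the $0$-Hecke monoid, see Theorem~\ref{modular}.

Finally, Theorem~\ref{faithful} shows that the braid group action is faithful for every admissible $R\ne0$, with no restriction on the type. The corresponding question for Rouquier complexes \cite{Ro} was answered in finite type in \cite{KS,BT,Jen}. Recently a faithful action of an arbitrary Artin group on complexes over a framed zigzag algebra was obtained in \cite{O1,O2}. From those two papers we take the strategy of measuring an object layer by layer with weighted multiplicities, using a distinguished framing object, and lowering paths with respect to a height. Their category is different from ours, and we use none of their results. We construct the weights inside category $\cO$, and our height is the minimum of a convex function on the Tits cone.

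Throughout, category $\cO$ has integral weights, and an action of a group means a homomorphism to the group of isomorphism classes of autoequivalences.

\subsection{Notation}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with symmetrizers $d_i$, Kac--Moody algebra $\mathfrak g$ and Weyl group $W$. Let $B$ be the braid group of $W$, with generators $\sigma_i$. Fix a lattice $\Lambda$ with linearly independent simple roots $\alpha_i\in\Lambda$ and coroots $\alpha_i^\vee\in\Lambda^*$, where $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$. We assume that there is $\rho\in\Lambda$ with all $\la\rho,\alpha_i^\vee\ra=1$, and put $w\cdot\mu=w(\mu+\rho)-\rho$.

Let $U_v$ be the quantum group over $\Q(v)$ with generators $E_i,F_i,K_i^{\pm1}$, and put $v_i=v^{d_i}$. Lusztig's form is $U_A=U_A^-\otimes U_A^0\otimes U_A^+$, with free factors, and $U_R=U_A\otimes_AR$. We omit the subscript $R$ when it is clear. Let $\Gamma_i$ and $\Gamma_i^+$ be the subalgebras spanned by the $F_i^{(n)}$ and by the $E_i^{(n)}$. Let $U_i$ be the subalgebra generated by $\Gamma_i,\Gamma_i^+,U^0$, and let $P_i=\Gamma_iU^0U^+$.

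As in \cite{Ped}, $R_i$ denotes the automorphism $T''_{i,1}$ of \cite[Ch.~37]{Lu}. These automorphisms preserve $U_A$ and satisfy the braid relations. We have $R_iE_i=-F_iK_i$ and $R_iF_i=-K_i^{-1}E_i$. For $j\neq i$ and $r=-a_{ij}$,
\[
R_iF_j=\sum_s(-v_i)^{s}F_i^{(s)}F_jF_i^{(r-s)},\qquad
R_i^{-1}E_j=\sum_s(-v_i)^{-s}E_i^{(s)}E_jE_i^{(r-s)}.
\]
For a module $M$, let ${}^wM$ be $M$ with $u$ acting as $R_{w^{-1}}(u)$.

A \emph{weight module} is a $\Lambda$-graded $U_R$-module $M$ on which $U^0$ acts in degree $\mu$ through the usual character attached to $\mu$. Weight modules have projective generators $U1_\mu\cong U^-\otimes U^+$. Let $\cO_R$ consist of the weight modules in which each vector is killed by almost all weight spaces of $U^+$. Let $D^b_\cO(R)$ be the full subcategory of the derived category of weight modules formed by the bounded complexes with cohomology in $\cO_R$. Verma modules are denoted by $\Delta(\mu)$. Every module in $\cO_R$ is a quotient of a direct sum of modules with finite Verma flags.

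A module is \emph{$\Gamma_i$-torsion} if each vector is killed by $F_i^{(n)}$ for $n\gg0$. Such a module in $\cO_R$ is called \emph{$i$-integrable}.

For a reduced expression $w=s_{i_r}\cdots s_{i_1}$ put
\[
\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j}),\qquad F_{\beta_j}=R_{i_1}\cdots R_{i_{j-1}}(F_{i_j}).
\]
The monomials $F_{\beta_1}^{(a_1)}\cdots F_{\beta_r}^{(a_r)}$, in this or the opposite order, form a basis of a subalgebra $U_v^-(w)$ which depends only on $w$. By the Levendorskii--Soibelman formula, the $v$-commutator of two root vectors is a polynomial in the root vectors strictly between them. See \cite[40.2]{Lu} and \cite[\S4.3]{Ki}. We put $U_A^-(w)=U_v^-(w)\cap U_A$.

\section{Calculations with root vectors}

The first lemma is known, compare \cite{Ta}. Put $V_i=U_A^-\cap R_i(U_v^-)$ and $V_i'=R_i^{-1}V_i=U_A^-\cap R_i^{-1}(U_v^-)$.

\begin{lemma}\label{pbw}
For $V=V_i$ and $V=V_i'$, multiplication gives $U_A^-=\Gamma_i\otimes V=V\otimes\Gamma_i$. The monomials above, in either order, form an $A$-basis of $U_A^-(w)$. The algebras $U_A^-$ and $U_A$ are projective over $U_A^-(w)$ on both sides.
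\end{lemma}
\begin{proof}
Over $\Q(v)$ the first claim holds, and $V$ is the kernel of a skew derivation $\partial$ \cite[38.1]{Lu}. This derivation preserves $U_A^-$ and sends $F_i^{(n)}$ to a unit multiple of $F_i^{(n-1)}$. If $x=\sum_{n\le m}F_i^{(n)}x_n\in U_A^-$ is homogeneous and $\partial x_n=0$, then $\partial^mx$ is a unit multiple of $x_m$. Hence all $x_n$ lie in $U_A^-$, by induction. The other order is treated in the same way.

Write $w=w''s_i$ with $i=i_1$, and put $N=U_A^-(w)$ and $N''=U_A^-(w'')\subset V_i'$. The first claim gives $N=\Gamma_i\otimes R_iN''=R_iN''\otimes\Gamma_i$, and the second claim follows by induction. Also by induction, the summand $V_i'$ of $U_A^-$ is projective over $N''$. So $U_A^-=N\otimes_{R_iN''}V_i$ is a projective left $N$-module, and similarly on the right.
\end{proof}

For $\ell\ge1$ put $A_\ell=A[\Phi_n(v)^{-1}:n\nmid\ell]$. Then $R$ is admissible if and only if it is an $A_\ell$-algebra for some $\ell$. Since $A$ is factorial, $\bigcap_\ell A_\ell=A$. Consequently:
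\begin{equation}\label{lattice}
\text{a projective $A$-module $P$ equals $\textstyle\bigcap_\ell P\otimes A_\ell$ inside $P\otimes\Q(v)$.}
\end{equation}
Up to a power of $v$ we have
\begin{equation}\label{binom}
{a\brack b}_i=\prod_{N\ge2}\Phi_N(v_i^2)^{\lfloor a/N\rfloor-\lfloor b/N\rfloor-\lfloor(a-b)/N\rfloor},
\end{equation}
and $\Phi_N(v_i^2)$ is invertible in $A_\ell$ when $N\nmid\ell$. Hence for $k\geq1$ the elements
\begin{equation}\label{units}
{k\ell+m\brack m}_i\ \ (m\ge0),\qquad {k\ell-1\brack m}_i\ \ (0\le m<k\ell),\qquad [k\ell]_i/[\ell]_i
\end{equation}
are units in $A_\ell$.

Let $F=F_\beta$ be a root vector and $\Gamma=\bigoplus_nAF^{(n)}$. In $\Q(v)[F^{\pm1}]/\Q(v)[F]$ put
\[
\phi_n=[n]_\beta!\,F^{-n-1},\qquad \Gamma^\vee=\bigoplus_{n\ge0}A\phi_n .
\]
Then $F^{(m)}\phi_n={n\brack m}_\beta\phi_{n-m}$, so $\Gamma^\vee$ is the graded dual of $\Gamma$.

\begin{defn}
A graded subalgebra $N\supset\Gamma$ of $U_A$ is \emph{adapted} to $F$ if it is projective over $\Gamma$ on both sides, and for each $x\in N$ there is $c$ such that, for all $n$,
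\begin{equation}\label{ore}
F^{(n)}x\in\sum_{m\ge n-c}NF^{(m)},\qquad xF^{(n)}\in\sum_{m\ge n-c}F^{(m)}N.
\end{equation}
\end{defn}

\begin{lemma}\label{adapted}
The algebra $U_A$ is adapted to every root vector, $P_i$ is adapted to $F_i$, and $U_A^-(w)$ is adapted to $F_{\beta_1}$ and to $F_{\beta_r}$.
\end{lemma}
\begin{proof}
Projectivity follows from Lemma~\ref{pbw}. Suppose that $N=\Gamma V=V\Gamma$, where $V$ has finitely many weights in each coset of $\Z\beta$. Then \eqref{ore} follows by comparing weights.

This applies to $U_A^-$, $F_i$ and $V_i$, because both $V_i$ and $R_i^{-1}V_i$ lie in $U_A^-$. It also applies to $U_A^-(w)$, with $V$ spanned by the monomials in the other root vectors. Indeed, for $\beta=\beta_1$ or $\beta_r$ there is a linear form which vanishes on $\beta$ and is positive on the other $\beta_j$.

For $F=F_i$ and $x$ equal to $E_j^{(k)}$ or in $U_A^0$, the commutation formulas give \eqref{ore}. The elements satisfying \eqref{ore} form a subalgebra. This treats $U_A$ and $P_i$ for $F_i$, and the $R_i$ give all other root vectors.
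\end{proof}

\begin{prop}\label{rankone}
Let $N$ be adapted to $F$, and put $f=F^{(\ell)}$ and $N_\ell=N\otimes A_\ell$. The powers of $f$ form an Ore set in $N_\ell$. The modules $N\otimes_\Gamma\Gamma^\vee$ and $\Gamma^\vee\otimes_\Gamma N$ map isomorphically onto the same $N$-subbimodule $S_N$ of $N_{\Q(v)}[F^{-1}]/N_{\Q(v)}$, and
\[
S_N\otimes A_\ell=[\ell]_\beta^{-1}\,\bigl(N_\ell[f^{-1}]/N_\ell\bigr).
\]
\end{prop}
\begin{proof}
Work over $A_\ell$. By \eqref{units}, $f^k\Gamma$ is the span of the $F^{(m)}$ with $m\ge k\ell$. So \eqref{ore} is the Ore condition. The component of $\Gamma[f^{-1}]/\Gamma$ of degree $-n-1$ is generated by $f^{-k}F^{(k\ell-n-1)}$ for any $k$ with $k\ell>n$. This element is a unit multiple of $[k\ell]_\beta{k\ell-1\brack n}_\beta\phi_n$, hence of $[\ell]_\beta\phi_n$. Thus $\Gamma[f^{-1}]/\Gamma=[\ell]_\beta\Gamma^\vee$.

It follows that both tensor products become $[\ell]_\beta^{-1}(N_\ell[f^{-1}]/N_\ell)$ over $A_\ell$. They are projective over $A$, so they coincide by \eqref{lattice}.
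\end{proof}

We write $S(F)$ for $S_{U_A}$ and for its base changes. Over an $A_\ell$-algebra let $\check C_\beta$ be the complex $U\to U[f^{-1}]$ in degrees $0$ and $1$. Its terms are flat on both sides, and it is quasi-isomorphic to $S(F)[-1]$. For a complex $X$ there is a triangle
\begin{equation}\label{cech}
\check C_\beta\otimes_UX\to X\to X_f ,
\end{equation}
where $X_f$ is the localization. The cohomology of the first term is $\Gamma$-torsion. If a complex $Y$ has $\Gamma$-torsion cohomology, then $Y_f=0$ and so $\Hom(Y,X_f)=0$.

\section{Twisting functors}

For a reduced expression $\mathbf i$ of $w$ put $S^{\mathbf i}=S(F_{\beta_r})\otimes_U\cdots\otimes_US(F_{\beta_1})$. A star denotes the graded dual.

\begin{prop}\label{semireg}
Over any $R$, the derived tensor product of the $S(F_{\beta_j})$ is concentrated in degree $0$. With $N=U^-(w)$, the bimodule $S^{\mathbf i}$ is isomorphic to $U\otimes_NN^*$ as a left module and to $N^*\otimes_NU$ as a right module.
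\end{prop}
\begin{proof}
We use induction on $r$. Put $F=F_{\beta_r}$ and $N'=U^-(s_{i_r}w)$, so that $N=\Gamma\otimes N'=N'\otimes\Gamma$. By Proposition~\ref{rankone}, $S(F)=U\otimes_NS_N$, and $S_N=\Gamma^\vee\otimes N'$ is a free right $N'$-module. Since $U$ is projective over $N$ and $N'$,
\[
S(F)\otimes^{\mathbf L}_U(U\otimes_{N'}N'^*)=U\otimes_NY,\qquad Y=S_N\otimes_{N'}N'^*=\Gamma^\vee\otimes N'^*.
\]
It remains to show that $Y\cong N^*$, and we may do this over $A$.

Define $\varepsilon(\phi_n\otimes g)=\delta_{n,0}\,g(1)$. The pairing $(x,y)\mapsto\varepsilon(xy)$ gives an $N$-linear map $Y\to N^*$. For homogeneous $x\in N'$ the Levendorskii--Soibelman formula reads $Fx=v^cxF+x'$ with $x'\in N'$. Hence $xF^{-1}=v^cF^{-1}x+F^{-1}x'F^{-1}$. Iterating this, which terminates for reasons of weight, gives
\[
x\phi_m\in v^{c(m+1)}\phi_mx+\sum_{k>m}\phi_kN'.
\]
Therefore $\varepsilon(xF^{(a)}(\phi_n\otimes g))=\delta_{a,n}v^cg(x)$, and the pairing is perfect. For the right module, argue in the same way with $F_{\beta_1}$.
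\end{proof}

\begin{defn}
The twisting functor attached to $i\in I$ is
\[
T_iM={}^{s_i}(S(F_i)\otimes_UM)={}^{s_i}(\Gamma_i^\vee\otimes_{\Gamma_i}M).
\]
It acts on $U_R$-modules and on weight modules. Its derived functor is $\LT_i$.
\end{defn}

\begin{thm}\label{braid}
Let $R$ be any commutative $A$-algebra. Up to isomorphism, the graded bimodule $S^w=S^{\mathbf i}$ depends only on $w$. The functor $T_w={}^w(S^w\otimes_U-)$ satisfies
\[
T_w\cong T_{i_r}\cdots T_{i_1},\qquad \LT_w\cong\LT_{i_r}\cdots\LT_{i_1},
\]
both on all modules and on weight modules. In particular the $T_i$ and the $\LT_i$ satisfy the braid relations.
\end{thm}
\begin{proof}
Let $\mathbf i$ and $\mathbf j$ be reduced expressions of $w$, and work first over $A_\ell$. The complex $C_{\mathbf i}=\check C_{\beta_r}\otimes_U\cdots\otimes_U\check C_{\beta_1}$ has a natural map to $U$. By Propositions \ref{rankone} and~\ref{semireg}, its only cohomology is
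\[
H^r(C_{\mathbf i})=[\ell]_{\beta_1}\cdots[\ell]_{\beta_r}\,S^{\mathbf i}\otimes A_\ell\ \subset\ S^{\mathbf i}\otimes\Q(v).
\]
The scalar depends only on $w$ and $\ell$.

Every root vector of $\mathbf j$ lies in $N=U^-(w)$, and its high divided powers kill any given element of $N^*$. By \eqref{ore} they kill any given element of $U\otimes_NN^*$. So $C_{\mathbf j}\otimes_UC_{\mathbf i}\to C_{\mathbf i}$ is a quasi-isomorphism by \eqref{cech}. The same argument for right modules shows that $C_{\mathbf j}\otimes_UC_{\mathbf i}\to C_{\mathbf j}$ is one.

Over $\Q(v)$ these complexes do not depend on $\ell$. We thus obtain a single isomorphism $S^{\mathbf i}\otimes\Q(v)\to S^{\mathbf j}\otimes\Q(v)$ which identifies the $A_\ell$-forms for every $\ell$. By \eqref{lattice} it identifies the $A$-forms. Now change the base to $R$.

The formula for $T_w$ follows by moving the twists to the left. The derived version follows from Proposition~\ref{semireg}, since projective modules and projective weight modules are projective over $U^-(w)$.
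\end{proof}

\section{$\mathfrak{sl}_2$ calculations}

Fix $i$. In this section $E,F,K,v,\Gamma$ and the quantum numbers refer to $i$, and $F^{(k)}=0$ for $k<0$. We construct a natural transformation $T_i\to\mathrm{id}$, as is known to exist in the classical case \cite{AS,KM}. For a weight vector $m$ with $\la\operatorname{wt}m,\alpha_i^\vee\ra=\lambda$ in a $\Gamma^+$-torsion module, put
\[
\Theta_nm=\sum_{b\ge0}(-1)^bv^{nb}F^{(\lambda+n+1+b)}E^{(b)}m .
\]
The operators $\Theta_{-1}$ and $\Theta_0$ are versions of Lusztig's symmetry and of the Zhelobenko operator.

\begin{prop}\label{eta}
Over any $R$, the formula $\eta(\phi_n\otimes m)=v^{(n+1)(\lambda+n+2)}\Theta_nm$ defines a natural homomorphism $\eta:T_iM\to M$ for $\Gamma^+$-torsion weight modules $M$.
\end{prop}
\begin{proof}
It suffices to treat the quotients of $U_A1_\mu$ by the left ideals generated by the $E^{(b)}$, $b\geq b_0$. These are projective over $A$, so we may work over $\Q(v)$. We must show that $\eta$ is balanced for $F$, and that $\eta(ux)=R_i^{-1}(u)\eta(x)$ for $x\in S(F)\otimes_UM$ and $u$ in a generating set.

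Comparing coefficients with the help of $[a+b]=v^b[a]+v^{-a}[b]$ gives
\begin{gather*}
\Theta_nFm=v^{-\lambda}[n]\Theta_{n-1}m,\qquad E\Theta_nm=-[n]\Theta_{n-1}m,\\
F\Theta_nm=[\lambda+n+2]\Theta_{n+1}m-v^{-\lambda-2}\Theta_nEm .
\end{gather*}
We have $F\phi_n=\phi_nF=[n]\phi_{n-1}$ and $E\phi_n\otimes m=\phi_n\otimes Em-[\lambda+n+2]\phi_{n+1}\otimes m$. So the three identities give, in turn, the balancing and the cases $u=F$ and $u=E$. The case $u=K_j$ holds by weights.

Let $j\ne i$ and $r=-a_{ij}$. Define $Y_0=E_j$ and $[k+1]Y_{k+1}=Y_kE-v^{2k-r}EY_k$. Then $Y_r=R_i^{-1}E_j$, $Y_{r+1}=0$ and $Y_kF-FY_k=[r-k+1]KY_{k-1}$. Induction on $b$ and on $a$ gives
\begin{align*}
E^{(b)}E_j&=\sum_k(-1)^kv^{b(r-k)+k}\,Y_kE^{(b-k)},\\
Y_rF^{(a)}&=\sum_lv^{-l(a-l)}F^{(a-l)}K^lY_{r-l}.
\end{align*}
Use these to expand in the terms $(-1)^bF^{(\lambda+n+1+b+k-r)}Y_kE^{(b)}m$. The coefficient in $Y_r\Theta_nm$ is $v^{nb+(r-k)(b+k-n-1)}$, and in $\Theta_nE_jm$ it is $v^{(n+r-k)(b+k)+k}$. Hence
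\begin{equation}\label{Ej}
Y_r\Theta_n=v^{-r(n+1)}\Theta_nE_j .
\end{equation}
Since $E_j$ commutes with $\phi_n$, this is the case $u=E_j$.

Apply to this termwise computation the antiautomorphism which exchanges $E_k$ and $F_k$ and fixes the $K_k$. It sends $Y_r$ to $(-v)^{-r}R_iF_j$, and $\Theta_n1_\lambda$ to $(-v^n)^{-\lambda-n-1}\Theta_n1_{-\lambda-2n-2}$. So \eqref{Ej} becomes $\Theta_nR_i(F_j)=F_j\Theta_n$. As $R_i(F_j)\phi_n=v^{r(n+1)}\phi_nR_i(F_j)$, this is the case $u=R_iF_j$. These elements $u$ generate $U_v$.
\end{proof}

For a weight module $Y$ of $U_i$, inflate $Y$ to $P_i$ and put $\Ind Y=U\otimes_{P_i}Y$. This functor is exact, since $U=V_i\otimes P_i$.

\begin{lemma}\label{verma}
Let $n=\la\mu+\rho,\alpha_i^\vee\ra$. We have $\LT_i\Delta(\mu)=T_i\Delta(\mu)$, and the weights of this module are at most $s_i\cdot\mu$. The map $\eta:T_i\Delta(\mu)\to\Delta(\mu)$ is injective with cokernel $\Ind H$ if $n\ge0$, and surjective with kernel $\Ind H$ if $n\le0$. Here $H$ is free of rank $|n|$ over $R$. If $R$ is an $A_\ell$-algebra and $n$ is a positive multiple of $\ell$, then $T_i\Delta(\mu)\cong\Delta(s_i\cdot\mu)$.
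\end{lemma}
\begin{proof}
Verma modules are projective over $\Gamma$. We have $S(F)=U\otimes_{P_i}S_{P_i}$, and $R_i$ preserves $P_i$ and its grading by $\Lambda/\Z\alpha_i$. Therefore $T_i\Ind Y\cong\Ind T_iY$, compatibly with $\eta$, and we may assume that the rank is one.

If $m$ is the highest weight vector, then $\eta$ sends the basis vector $\phi_k\otimes m$ to a unit multiple of $F^{(n+k)}m$. This gives all claims but the last. In the last case $F^{(n)}m$ is singular, and it freely generates the image over $\Gamma$ by \eqref{units}.
\end{proof}

Now let $R$ be an $A_\ell$-algebra, and put $e=E^{(\ell)}$, $f=F^{(\ell)}$ and $\check C=\check C_{\alpha_i}$. Then $\LT_iX\cong{}^{s_i}(\check C\otimes X)[1]$. In particular, for $i$-integrable $M$,
\begin{equation}\label{shift}
\LT_iM\cong({}^{s_i}M)[1]\cong M[1].
\end{equation}
The second isomorphism is natural. It is given by Lusztig's symmetry \cite[5.2, 37.2, 41.2]{Lu}, which only requires integrability with respect to $i$. We use it for $M=\Ind H$ and for $R=\Q(v)$.

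\begin{prop}\label{orth}
Let $R$ be an $A_\ell$-algebra. If $X$ and $X'$ are complexes of weight modules with $\Gamma^+$-torsion cohomology, then $\Hom(X_f,X'[k])=0$ for all $k$.
\end{prop}
\begin{proof}
The module $Q(\mu)=U1_\mu/Ue1_\mu$ is $\Gamma^+$-torsion. It is compact, being the cone of an injective map $U1_{\mu+\ell\alpha_i}\to U1_\mu$. A complex is right orthogonal to all shifts of all $Q(\mu)$ exactly when $e$ acts bijectively on its cohomology. So the $Q(\mu)$ generate the complexes with $\Gamma^+$-torsion cohomology as a localizing subcategory \cite{Ne}, and we may take $X=Q(\mu)$. Since $Q(\mu)_f$ is obtained from the corresponding $U_i$-module by $U\otimes^{\mathbf L}_{U_i}-$, we may also assume that $U=U_i$.

We claim that $Q(\mu)_f$ is compact. Let $\St$ be the cokernel of $\Delta(s_i\cdot\nu)\to\Delta(\nu)$ for $\nu=(\ell-1)\rho$. Up to a shift of weights, $\St$ is $\Gamma/f\Gamma$ over $\Gamma$ and $\Gamma^+/e\Gamma^+$ over $\Gamma^+$. By the tensor identity, the modules $\Delta(\mu')\otimes\St$ are the $Q(\mu)$. Likewise $\Delta^-\otimes\St$ is compact for every lowest weight Verma module $\Delta^-$.

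The module $\St$ is a summand of $\St\otimes\St^*\otimes\St$. Resolve the first factor by two Verma modules, and note that each $\Delta(\mu')\otimes\St^*$ has a finite Verma flag. This shows that $\St$ is compact. Hence $H\otimes\St$ is compact for every weight module $H$ which is free of finite rank over $R$.

By Lemma~\ref{verma}, after untwisting, $\check C\otimes_U\Delta(\mu')$ is built from one $\Delta^-$ and one such $H$. Tensoring with $\St$ and with its duals preserves $\Gamma$-torsion modules. By adjunction, tensoring with $\St$ also preserves their right orthogonal, so it commutes with the triangle \eqref{cech}. Thus $\check C\otimes_UQ(\mu)$ is compact, and the claim follows.

We may now take $X'=Q(\nu)$, whose weights are bounded above. The complex $\mathbf R\!\Hom(U[f^{-1}]1_\mu,X')$ is the derived inverse limit of the weight spaces $X'_{\mu+k\ell\alpha_i}$, so it is zero. Since $Q(\mu)_f$ is a cone of two modules $U[f^{-1}]1_{\mu'}$, we are done.
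\end{proof}

\section{Derived equivalences}

\begin{thm}\label{equiv}
Let $R$ be a commutative $A$-algebra and $i\in I$. The following are equivalent.
\begin{enumerate}
\item $R$ is admissible.
\item $\LT_i$ is an autoequivalence of $D^b_\cO(R)$.
\item $\LT_i$ is fully faithful on $\cO_R$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $R$ be an $A_\ell$-algebra. Then $U_R^+$ is generated by the finitely many $E_j^{(n)}$ with $n\le\ell$, so $\cO_R$ is closed under extensions. Let $\mathcal T$ be the localizing subcategory generated by the Verma modules. Its objects have cohomology in $\cO_R$. It contains $D^b_\cO(R)$, because modules in $\cO_R$ have left resolutions by sums of modules with Verma flags.

For $X,X'\in\mathcal T$, the triangle \eqref{cech} and Proposition~\ref{orth} give
\[
\Hom(X,X')=\Hom(\check C\otimes X,X')=\Hom(\check C\otimes X,\check C\otimes X').
\]
So $\LT_i$ is fully faithful on $\mathcal T$. It preserves $\mathcal T$ by Lemma~\ref{verma}. Its essential image is a localizing subcategory containing all $T_i\Delta(\mu)$ and, by \eqref{shift}, the modules $\Ind H$. By Lemma~\ref{verma} it contains all Verma modules. Thus $\LT_i$ is an autoequivalence of $\mathcal T$.

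Clearly $\LT_i$ preserves boundedness. Conversely, if $\LT_iX$ is bounded, then $f$ acts bijectively on $H^kX$ for $|k|\gg0$. So $\LT_i$ kills $H^kX$, and $H^kX=0$. This proves (2), and (2) implies (3).

Suppose that $R$ is not admissible. Each $\Phi_n(v)$ divides $\Phi_N(v_i^2)$ for $N=n/\gcd(n,2d_i)$. So $R/(\Phi_N(q^{2d_i}))$ is nonzero for infinitely many $N\ge2$. For such $N$ let $M_N$ be the Verma module of highest weight $(N-1)\alpha_i$ over this ring, with generator $m$. For $1\le k<N$ we have by \eqref{binom}
\[
E_i^{(k)}F_i^{(N-1)}m={N-1+k\brack k}_iF_i^{(N-1-k)}m=0 .
\]
This gives nonzero maps $g_N:\Delta(0)\to M_N$. We have $\LT_iM_N=T_iM_N$, and its weights are at most $-N\alpha_i$. So each vector of $T_i\Delta(0)$ is killed by almost all $T_ig_N$, and these maps define a homomorphism
\[
T_i\Delta(0)\to\bigoplus_NT_iM_N=\LT_i\Bigl(\bigoplus_NM_N\Bigr).
\]
If (3) held, all its components would be nonzero, and it would come from a map $\Delta(0)\to\bigoplus_NM_N$. But $\Delta(0)$ is cyclic, so such a map has only finitely many nonzero components.
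\end{proof}

A field fails to be admissible exactly when it has characteristic $p>0$ and $q$ is a root of unity. In that case the functors behave quite differently.

\begin{thm}\label{modular}
Let $R$ be a field of characteristic $p>0$ and $q$ a root of unity. Then $T_i$ is exact, it preserves $\cO_R$, and it kills all $i$-integrable modules. On $\cO_R$ we have $T_i^2\cong T_i$. Hence $T_xT_y\cong T_{x*y}$ on $\cO_R$, where $*$ is the Demazure product on $W$.
\end{thm}
\begin{proof}
Let $N_k$ be $p^k$ times the order of $q^{2d_i}$, for $k\ge1$. By \eqref{binom}, ${N_k-1\brack m}_i\ne0$ for $0\le m<N_k$, and $F_i^{(a)}F_i^{(b)}=0$ if $a,b<N_k\le a+b$. So the maps $\Gamma_i\to\Gamma_i^\vee$, $1\mapsto\phi_{N_k-1}$, exhibit $\Gamma_i^\vee$ as a direct limit of copies of $\Gamma_i$. The transition maps are multiplications by nonzero multiples of $F_i^{(N_{k+1}-N_k)}$. Hence $\Gamma_i^\vee$ is flat, and $T_i$ kills $\Gamma_i$-torsion modules.

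By Lemma~\ref{verma}, if $M$ is a Verma module then the weights of $T_iM$ are bounded above and $T_i(\eta_M)$ is an isomorphism. Exactness extends both statements to modules with finite Verma flags. Presentations by sums of such modules show that $T_iM\in\cO_R$ and that $T_i(\eta_M)$ is an isomorphism for all $M\in\cO_R$. The last claim follows from Theorem~\ref{braid}.
\end{proof}

\section{Composition factors}\label{factors}

In this section we work over $\Q(v)$ and write $T_i$ for the derived functor. Fix $\ell\ge1$ and put $\lambda=-(\ell+1)\rho$. Let $\Delta_w=\Delta(w\cdot\lambda)$, with simple quotient $L_w$. The module $L_w$ is $i$-integrable if and only if $s_iw<w$. In that case $\Delta_{s_iw}\subset\Delta_w$, with $i$-integrable quotient.

We use two published results. By Etingof and Kazhdan \cite{EK}, the simple highest weight modules $L(\mu)$ of $U_v$ have the same characters as those of $\mathfrak g$. So multiplicities in Verma modules can be computed for $\mathfrak g$. By Kac and Kazhdan \cite{KK}, the determinant of the contravariant form on $\Delta(\mu)_{\mu-\gamma}$ for $\mathfrak g$ is a nonzero constant times
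\[
\prod_{\beta>0}\prod_{n\ge1}\bigl(2(\mu+\rho|\beta)-n(\beta|\beta)\bigr)^{\dim\mathfrak g_\beta\cdot\mathcal P(\gamma-n\beta)},
\]
where $\mathcal P$ is the partition function. Hence the characters of the proper terms of the Jantzen filtration add up to
\[
\Sigma(\mu)=\sum\dim\mathfrak g_\beta\cdot\ch\Delta(\mu-n\beta),
\]
the sum being over the pairs $(\beta,n)$ with $2(\mu+\rho|\beta)=n(\beta|\beta)$.

Let $\Xi$ be the set of $\nu\in\Lambda$ such that $x\cdot\nu\not\ge\lambda$ for some $x\in W$. It is stable under the dot action and disjoint from $W\cdot\lambda$.

\begin{lemma}\label{mult}
If $\nu\in\Xi$, then all composition factors of $\Delta(\nu)$ have highest weight in $\Xi$. A composition factor of $\Delta_w$ is some $L_y$ with $y\le w$, or has highest weight in $\Xi$. If $w$ covers $u$ in the Bruhat order, then $[\Delta_w:L_u]=1$. If moreover $s_iw>w$, then $[\Delta_{s_iw}/\Delta_w:L_u]=0$.
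\end{lemma}
\begin{proof}
A step $\mu\mapsto\mu-n\beta$ in $\Sigma(\mu)$ with $\beta$ real is a reflection. If $\beta$ is imaginary, then all its $W$-conjugates are positive, so the step sends $W\cdot\lambda\cup\Xi$ into $\Xi$. The first three claims now follow from the sum formula.

For the last claim we use Jantzen's argument for generalized Verma modules \cite{Jan}. Put $z=s_iw$, $C=\Delta_z/\Delta_w$ and $n=\la z\cdot\lambda+\rho,\alpha_i^\vee\ra$. Choose a dominant $\theta$ which is orthogonal to $\alpha_i$ and to no other simple root. Consider the Verma module of highest weight $z\cdot\lambda+t\theta+a\rho$, with generator $m$.

Take a basis of a weight space which begins with a basis of its intersection with $U^-F_i^nm$. The Gram matrix has the form
\[
\begin{pmatrix}ca\,G_w(t)+O(a^2)&O(a)\\O(a)&G_C(t)+O(a)\end{pmatrix},\qquad c\ne0,
\]
where $G_w(t)$ and $G_C(t)$ are Gram matrices of the deformations of $\Delta_w$ and $C$ along $\theta$. Divide the determinant by the evident power of $a$, set $a=0$, and take the order at $t=0$. It follows that the sum formula for $C$ is $\Sigma(z\cdot\lambda)-\ch\Delta_w-\Sigma(w\cdot\lambda)$.

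Exactly two elements lie strictly between $u$ and $z$. So $L_u$ has multiplicity $2-1-1=0$ in this sum.
\end{proof}

Let $\cA$ be the category of modules having a finite filtration by subquotients of the $\Delta_w$. Let $\cD\subset D^b_\cO(\Q(v))$ consist of the complexes with cohomology in $\cA$. For $M\in\cA$ write $\ch M=\sum_\nu c_\nu\ch\Delta(\nu)$. By Lemma~\ref{mult}, almost all $c_{w\cdot\lambda}$ vanish, and they depend only on the multiplicities $[M:L_y]$. Put
\[
m(M)=\sum_wc_{w\cdot\lambda},\qquad\pi(M)=\sum_wc_{w\cdot\lambda}\,w(\lambda+\rho).
\]
These functions are additive, and we extend them to $\cD$ by Euler characteristic.

\begin{lemma}\label{basic}
The functors $T_i^{\pm1}$ preserve $\cD$. Let $M\in\cA$.
\begin{enumerate}
\item $T_iM$ has cohomology in degrees $-1$ and $0$, and $H^{-1}T_iM$ is isomorphic to the largest $i$-integrable submodule of $M$.
\item $T_i^{-1}M$ has cohomology in degrees $0$ and $1$, and $H^1T_i^{-1}M$ is isomorphic to an $i$-integrable quotient of $M$.
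\item There are maps $T_iM\to M\to T_i^{-1}M$ whose cones have $i$-integrable cohomology.
\item $m(T_iM)=m(M)$ and $\pi(T_iM)=s_i\pi(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (1) follows from \eqref{cech} and \eqref{shift}. We have $T_i\Delta_w\in\cA$ by Lemma~\ref{verma}. For $N\subset\Delta_w$, the kernel of $T_iN\to T_i\Delta_w$ is $H^{-1}T_i(\Delta_w/N)$, so $T_iN\in\cA$. Hence $T_i$ preserves $\cD$.

After localization at $F_i$, the map $\eta$ is an isomorphism on Verma modules. By right exactness it is then an isomorphism on all of $\cO$. This gives the first map in (3). Applying $T_i^{-1}$ and \eqref{shift} gives the second map, the stability of $\cD$, and $H^1T_i^{-1}M\cong\coker\eta$. Finally, $T_i^{-1}$ is left t-exact because $T_i$ is right t-exact.

For (4), each $\alpha_i$-string of $M$ has finite length over $U_i$. By the rank one case of Lemma~\ref{verma}, $T_i$ therefore acts on $(1-e^{-\alpha_i})\ch M$ by $e^\nu\mapsto e^{s_i\cdot\nu}$. The series $(1-e^{-\alpha_i})\ch\Delta(0)=\ch V_i$ has finite strings and is $s_i$-invariant. So $T_i$ exchanges the coefficients $c_\nu$ and $c_{s_i\cdot\nu}$.
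\end{proof}

If $M$ is $i$-integrable, then (4) and \eqref{shift} give $m(M)=0$ and $\pi(M)\in\Z\alpha_i$. In particular $\pi(M)=0$ if $M$ is integrable for two different indices. It follows that $m(M)=[M:L_1]$, and that for $w\neq1$ we can write $\pi(L_w)=x(w)\alpha_i$ whenever $s_iw<w$. Also $\pi(L_1)=-\ell\rho$.

\begin{prop}\label{positive}
We have $x(w)\ge0$ for all $w\ne1$.
\end{prop}
\begin{proof}
Let $s=s_i$ and $t=s_j$ be distinct, and suppose that $sw<w<tw<stw$. We first show that
\begin{equation}\label{rec}
x(tw)=|a_{ji}|\,x(w)-\epsilon\,x(sw),\qquad\epsilon\in\{0,1\},
\end{equation}
where the last term is absent unless $tsw<sw$. As in Vogan's work \cite{Vo}, we study the module $\Psi$ in the exact sequence
\[
0\to\Psi\to T_jL_w\xrightarrow{\eta}L_w\to0 .
\]
It is $j$-integrable, it contains $L_{tw}$ once, and $\pi(\Psi)=|a_{ji}|x(w)\alpha_j$.

Let $D$ be the duality which fixes the simple modules. Let $N$ be $j$-integrable, with finite-dimensional weight spaces and weights bounded above. From \eqref{shift} we get, naturally in $N$,
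\[
\Hom(N,\Psi)=\Hom(N,T_jL_w)=\Ext^1(N,L_w).
\]
Also $\Hom(T_jL_w,N[k])=\Hom(L_w,N[k-1])=0$ for $k=0,1$, so $\Hom(\Psi,N)=\Ext^1(L_w,N)$. Therefore $\Hom(N,\Psi)\cong\Hom(N,D\Psi)$, and $\Psi\cong D\Psi$.

Let $J$ be the radical of $\Delta_w$. The snake lemma for $\eta$, together with Lemma~\ref{verma}, gives an exact sequence
\[
\Delta_{tw}/\Delta_w\to\Psi\to\coker\eta_J\to0 .
\]
Here $\coker\eta_J$ is a $j$-integrable quotient of $J$, and $J/\Delta_{sw}$ is $i$-integrable. By Lemma~\ref{mult}, $[\Psi:L_{sw}]\le1$. This multiplicity is zero unless $tsw<sw$.

Pass to the Serre quotient by the modules each of whose composition factors has highest weight in $\Xi$ or is integrable for both $i$ and $j$. The function $\pi$ vanishes on such modules, while $L_{tw}$ and $L_{sw}$ survive. In the quotient, $\Psi$ has finite length and is an extension of a quotient of $\Delta_{sw}$ by a quotient of $\Delta_{tw}$. So its top involves only $L_{tw}$ and $L_{sw}$. By self-duality each constituent of the top occurs in the socle, and having multiplicity one, it splits off. Thus $\Psi$ equals its top, which proves \eqref{rec}.

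Now use induction on the length of $w$. If $w$ has two left descents, then $x(w)=0$. If $w=s_i$, then $x(w)=\ell$. Otherwise let $s$ be the unique left descent of $w$, and let $t$ be a left descent of $sw$. Let $u_0<u_1<\dots<u_n=w$ be the alternating chain from the shortest element of $\la s,t\ra w$. Then $n\ge2$, and $n$ is less than the order of $st$. By induction $x(u_1)\ge0$.

By \eqref{rec}, $x(u_{k+1})=b_kx(u_k)-\epsilon_kx(u_{k-1})$ for $1\leq k<n$. Here the $b_k$ alternate between $|a_{ij}|$ and $|a_{ji}|$, and the last term is absent for $k=1$. If $x(u_1)=0$, all terms vanish. Otherwise, consider $y_0=0$, $y_1=1$, $y_{k+1}=b_ky_k-y_{k-1}$. These are coefficients of roots in rank two, and they are positive for $1\le k\le n$. Induction gives $x(u_{k+1})/x(u_k)\ge y_{k+1}/y_k>0$.
\end{proof}

We can therefore write, with additive functions $x_i:\cA\to\N$,
\[
\pi(M)=-\ell\,m(M)\rho+\sum_ix_i(M)\alpha_i .
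\]

\section{Faithfulness}

We keep the setting of Section~\ref{factors}. By Theorems \ref{braid} and~\ref{equiv}, there is a functor $T_g$ for each $g\in B$.

\subsection{Layers}

The modules with $m=0$ and $\pi=0$ form a Serre subcategory $\mathcal N$ of $\cA$, by Proposition~\ref{positive}. By Lemma~\ref{basic}, the $T_i^{\pm1}$ preserve the complexes with cohomology in $\mathcal N$. From now on we work in the quotient of $\cD$ by these complexes. It inherits a t-structure with heart $\cB=\cA/\mathcal N$, a category of finite length.

The simple objects of $\cB$ are $\delta=L_1$ and the $L_w$ with $x(w)>0$. Each of the latter is $i$-integrable for exactly one $i$, which we call its \emph{type}. A complex has \emph{type} $J\subset I$ if all composition factors of its cohomology have type in $J$.

Let $G_i=H^0T_i^{-1}$, a left exact functor on $\cB$. Lemma~\ref{basic}, formula \eqref{shift} and the exact sequence
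\[
0\to H^0T_i(H^kX)\to H^k(T_iX)\to H^{-1}T_i(H^{k+1}X)\to0
\]
give the following facts.
\begin{enumerate}
\item[(a)] The multiplicity in $H^kX$ of a simple object not of type $i$ is unchanged by $T_i^{\pm1}$.
\item[(b)] $\pi(H^kT_iX)\in s_i\pi(H^kX)+\N\alpha_i$, and $\pi(G_iM)\in s_i\pi(M)+\N\alpha_i$.
\item[(c)] Let $X\in D^{\ge k}$. Then $T_i^{-1}X\in D^{\ge k}$. Moreover $T_iX\in D^{\ge k}$ if and only if $H^kX$ has no nonzero subobject of type $i$.
\item[(d)] $G_iM$ embeds in $G_iG_iM$ with cokernel of type $i$.
\end{enumerate}
For (d), note that $G_iM$ has no nonzero subobject of type $i$, by (c).

Call $J\subset I$ \emph{spherical} if $W_J$ is finite. In that case let $w_J$ be the longest element, and let $T_J$ be the functor given by a reduced expression of $w_J$.

\begin{lemma}\label{sph}
Let $J$ be spherical.
\begin{enumerate}
\item $T_J[-1]$ is a t-exact autoequivalence of the objects of type $J$.
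\item If $X\in D^{\ge k}$ and $H^kX$ has no nonzero subobject of type $J$, then $T_JX\in D^{\ge k}$.
\item If $N\in\cB$ has no nonzero quotient of type $J$, then $T_J^{-1}N\in\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be simple of type $i\in J$, and put $w=w_Js_i$. Then $T_J=T_wT_i=T_{i'}T_w$ for some $i'\in J$, and $T_JS=T_wS[1]$. Since $T_{i'}^nT_wS=T_wS[n]$ for all $n$, fact (a) shows that $T_wS$ has type $i'$.

Let $k<0$. By (b), $\pi(H^kT_wS)$ is a nonnegative combination of the positive roots made negative by $w^{-1}$. These do not include $\alpha_{i'}$. Since $\pi(H^kT_wS)$ is a multiple of $\alpha_{i'}$, it is zero. Thus $T_wS\in\cB$, which proves (1).

For (2), the complex $Y=\tau_{<k}T_JX$ has type $J$ by (a). By (1), $T_J^{-1}Y$ has type $J$ and lies in $D^{\le k}$. So its map to $X$ vanishes, and $Y=0$. Claim (3) is dual.
\end{proof}

Fix $k\le0$ and put
\[
\cR=\cR_k=\{g\in B:T_g\delta\in D^{\ge k}\},\qquad M_g=H^k(T_g\delta).
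\]
We regard subsets of $B$ as subgraphs of the Cayley graph with edges $\{g,\sigma_ig\}$. If $g\in\cR$, then $\sigma_i^{-1}g\in\cR$ and $M_{\sigma_i^{-1}g}=G_iM_g$. By (a), $m(M_g)$ is $1$ for $k=0$ and $0$ for $k<0$. Let $B_J$ and $B_J^+$ be the subgroup and the submonoid generated by the $\sigma_j$, $j\in J$.

\begin{lemma}\label{join}
Let $J$ be spherical and $g,g'\in\cR$ with $g'\in B_Jg$. Then $\cR$ meets $B_J^+g\cap B_J^+g'$.
\end{lemma}
\begin{proof}
The braid group of $W_J$ is the group of fractions of its positive monoid, which has least common left multiples $a\vee a'$ \cite{BS}. So $g=ah$ and $g'=a'h$ with $a,a'$ positive, and $h\in\cR$. We show that $(a\vee a')h\in\cR$, by induction on the length of $a\vee a'$.

We may assume that $a$ ends in $\sigma_i$ and $a'$ ends in $\sigma_j$. If $i=j$, replace $h$ by $\sigma_ih$. Otherwise $(\sigma_i\vee\sigma_j)h\in\cR$, by (c) and Lemma~\ref{sph}(2). Induction with $\sigma_ih$ in place of $h$ gives $(a\vee\sigma_j)h\in\cR$. Induction with $\sigma_jh$ in place of $h$ then gives $(a\vee a')h\in\cR$.
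\end{proof}

\subsection{Heights}

Let $C\subset\Lambda^*\otimes\mathbb R$ be the closed dominant chamber. We use the standard properties of the Tits cone $WC$ \cite[3.12]{Kac}. For $w=s_{i_1}\cdots s_{i_n}$ reduced, put
\[
G_w=G_{i_n}\cdots G_{i_1},\qquad g^w=\sigma_{i_n}^{-1}\cdots\sigma_{i_1}^{-1}g .
\]
Then $M_{g^w}=G_wM_g$ for $g\in\cR$.

For $M\in\cB$ consider the linear forms $\pi_w=w\,\pi(G_wM)$. If $ws_i>w$, then $\pi_{ws_i}\in\pi_w-\N\,w\alpha_i$ by (b). So the value at a point does not decrease along a minimal gallery towards that point. Hence
\[
\psi_M=\max_w\pi_w
\]
is a convex function on the Tits cone which equals $\pi_w$ on $wC$. If $N\subset M$ and $m(N)=m(M)$, then $\psi_N\le\psi_M$, because $G_w$ is left exact.

Choose a rational $\rho^\vee$ with all $\la\alpha_i,\rho^\vee\ra=1$, and put
\[
\Omega_0=\Bigl\{\xi=\rho^\vee-\sum_in_i\alpha_i^\vee\in C:\ n_i\ge0\Bigr\},\qquad\Omega=W\Omega_0 .
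\]
The set $\Omega$ is convex, since it consists of the points of the Tits cone all of whose $W$-conjugates lie in $\rho^\vee-\sum_i\mathbb R_{\ge0}\alpha_i^\vee$.

For $\xi\in\Omega_0$ let $J=J(\xi)$ be the set of $j$ with $\la\alpha_j,\xi\ra=0$. For $j\in J$ we have $\sum_{i\in J}n_ia_{ij}\ge1$. So $n_j>0$, and $J$ is spherical by \cite[Thm.~4.3]{Kac}. In particular the chambers are locally finite at the points of $\Omega$.

For $g\in\cR$ put $\psi_g=\psi_{M_g}+\ell\,m(M_g)\la\rho,\rho^\vee\ra$. For $\xi\in\Omega_0$ we have
\begin{equation}\label{psi}
\psi_g(w\xi)=\sum_ix_i(M_{g^w})\la\alpha_i,\xi\ra+\ell\,m(M_g)\sum_in_i\ \ge0 .
\end{equation}

\begin{defn}
The \emph{height} of $g\in\cR$ is $h(g)=\min_\Omega\psi_g$.
\end{defn}

The polyhedron $\Omega_0$ is rational and contains no line, so each function in \eqref{psi} attains its minimum at one of finitely many vertices. Hence the minimum exists, and all heights lie in $\frac1d\N$ for a fixed integer $d$.

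Let $g'=\sigma_i^{-1}g$. If $s_iw>w$, then $g'^w=g^{s_iw}$, and $M_{g'^w}$ embeds in $M_{g'^{s_iw}}$ by (d). Therefore
\begin{equation}\label{mirror}
\psi_g(s_i\xi)=\psi_{g'}(\xi)\le\psi_{g'}(s_i\xi)\qquad\text{for $\xi\in\Omega$ with $\la\alpha_i,\xi\ra\ge0$.}
\end{equation}
In particular $h(g)\le h(g')$.

Call a pair $(B_{J(\xi)}g,\xi)$ with $\xi\in\Omega_0$ a \emph{point}. Each $g\in\cR$ identifies $\Omega$ with a set of points, by sending $w\xi$ to $(B_{J(\xi)}g^w,\xi)$. By (a), the value \eqref{psi} depends only on the point. The equality in \eqref{mirror} compares two descriptions of the same point.

Fix $c>0$ and put $\cL=\{g\in\cR:h(g)<c\}$. A point is \emph{exposed} if its coset meets $\cL$. By Lemma~\ref{join} and \eqref{mirror}, the intersection then lies in a single component of $\cL$, which we call the component of the point. For $g\in\cR$ let $Z_g$ be the convex set $\{\xi\in\Omega:\psi_g(\xi)\le c\}$.

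\begin{lemma}\label{exposed}
If $g\in\cL$, then all points of $Z_g$ are exposed, and their component is that of $g$. If $h(g)=c$ and one point of $Z_g$ is exposed, then all are exposed, with the same component.
\end{lemma}
\begin{proof}
Let $g\in\cL$ and $\xi\in Z_g$. Join $\xi$ to a minimum of $\psi_g$. An initial piece of this segment lies in one chamber $wC$, and $\psi_g<c$ on it except possibly at $\xi$. So $g^w\in\cL$. By \eqref{mirror}, $g^w$ is joined to $g$ in $\cL$.

Now let $h(g)=c$. If $\xi'$ is close to $\xi$, then the coset of $\xi'$ is contained in that of $\xi$. So the exposed points form a closed subset of $Z_g$, on which the component is locally constant. It remains to prove the following.

\smallskip
\emph{If $h(g)=c$ and $\xi\in Z_g$ is exposed, then all points of $Z_g$ near $\xi$ are exposed.}
\smallskip

We use induction on the rank of the stabilizer of $\xi$, for all $g$ at once. Replacing $g$ by a suitable $g^w$, we may assume that $\xi\in\Omega_0$. Put $J=J(\xi)$. By Lemma~\ref{join}, $g$ is reached from an element of $\cL$ by steps $g_0\mapsto g_1=\sigma_i^{-1}g_0$ with $i\in J$. All elements on the way have $\xi$ in their set $Z$. We show that the conclusion passes from $g_0$ to $g_1$. By the first part we may assume that $h(g_1)=c$.

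Let $\xi'\in Z_{g_1}$ be near $\xi$. If $\la\alpha_i,\xi'\ra\ge0$, then $\xi'$ is a point of $Z_{g_0}$ near $\xi$, so it is exposed. Otherwise $s_i\xi'$ lies in $Z_{g_1}$ by \eqref{mirror}, and it is exposed. By the induction on the rank, it is enough to join $\xi'$ to $s_i\xi'$ in $Z_{g_1}$ through points near $\xi$ which are not fixed by $W_J$. The straight segment does this unless its midpoint $\xi_0$ is fixed by $W_J$. Assume that it is, so that $\xi'=\xi_0-a\alpha_i^\vee$ with $a>0$.

Let $V_J$ be the span of the $\alpha_j^\vee$, $j\in J$, and put $M=M_{g_1}$. For small $\zeta\in V_J$ we have $\xi_0+\zeta\in\Omega$, because $n_j(\xi_0)>0$ for $j\in J$. Moreover
\[
\psi_{g_1}(\xi_0+\zeta)=c+y(\zeta),\qquad y=\max_{w\in W_J}\pi_w\big|_{V_J},
\]
where the $\pi_w$ are those of $M$. Thus $y\ge0$ and $y(\pm\alpha_i^\vee)=0$. Put
\[
J'=\{j\in J:a_{ij}=0\},\qquad V'=\{\zeta\in V_J:\la\alpha_j,\zeta\ra=0\text{ for }j\in J'\}.
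\]
Then $\alpha_i^\vee\in V'$. We claim that $y$ vanishes on $V'$.

Let $N\subset M$ be the smallest subobject with $M/N$ of type $J$. For $N\subset N'\subset M$ we have $\pi(N')\le\psi_{N'}\le\psi_M$, with equality at $\xi_0$. So $\pi(N')\le y$ on $V_J$, and hence $\la\pi(N'),\alpha_i^\vee\ra=0$. Applied to a composition series of $M/N$, this shows that $M/N$ has type $J'$.

By Lemma~\ref{sph}(1), $G_{w_J}M=G_{w_J}N$. By Lemma~\ref{sph}(3), it follows that $\pi_{w_J}=\pi(N)$. Thus $\pi_1$ and $\pi_{w_J}$ agree on $V'$. The space $V'$ is spanned by fundamental coweights $\omega$ of $J$, and for these
\[
y(\omega)+y(-\omega)=\pi_1(\omega)-\pi_{w_J}(\omega)=0 .
\]
Since $y$ is convex and nonnegative, the claim follows.

If $\dim V'\ge2$, we can go around $\xi_0$ inside $\xi_0+V'$, and we are done. Otherwise $J=J'\cup\{i\}$, and $\sigma_i$ commutes with $B_{J'}$. Put $\xi''=s_i\xi'$. Then $\xi''\in\Omega_0$ and $J(\xi'')=J'$. The points $\xi''$ and $\xi'$ have the cosets $B_{J'}g_1$ and $B_{J'}\sigma_i^{-1}g_1$. Their values agree, so $x_i(M_{g_1})=x_i(M_{\sigma_i^{-1}g_1})$.

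Choose $g_2\in B_{J'}g_1\cap\cL$. By (a), the functions $\psi_{g_2}$ and $\psi_{\sigma_i^{-1}g_2}$ agree near $\xi''$. By convexity the first takes values less than $c$ there. Hence $\sigma_i^{-1}g_2\in\cL$, and $\xi'$ is exposed.
\end{proof}

\begin{prop}\label{lower}
If two elements of height $0$ are joined by a path in $\cR$, then they are joined by a path of elements of height $0$.
\end{prop}
\begin{proof}
Suppose that the largest height on the path is $c>0$. For consecutive elements $g$ and $g'$, the sets $Z_g$ and $Z_{g'}$ have a common point, by \eqref{mirror}. Applying Lemma~\ref{exposed} along the path shows that the two ends lie in the same component of $\cL$. This lowers the largest height, and the heights lie in $\frac1d\N$.
\end{proof}

\begin{thm}\label{faithful}
Let $R\ne0$ be admissible. Then $\sigma_i\mapsto\LT_i$ defines a faithful action of $B$ on $D^b_\cO(R)$. More precisely, if $R$ is an $A_\ell$-algebra, then the only element of $B$ which fixes the Verma module $\Delta(-(\ell+1)\rho)$ up to isomorphism is $1$.
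\end{thm}
\begin{proof}
We first reduce to $\Q(v)$. Over any $A_\ell$-algebra, consider the triangulated category generated by the $\Delta_w$. If $s_iw<w$, then $\LT_i\Delta_w\cong\Delta_{s_iw}$ by Lemma~\ref{verma}, and $\LT_i$ shifts $\Delta_w/\Delta_{s_iw}$ by \eqref{shift}. So $\LT_i$ restricts to an autoequivalence of this category. It commutes with derived base change, and hence so does its inverse.

Suppose that $T_b\Delta_1\cong\Delta_1$ over $R$. Then the same holds over a residue field of $R$. Over $A_\ell$ the weight spaces of $T_b\Delta_1$ are perfect complexes. By Nakayama's lemma, over a local ring of $A_\ell$, and hence over $\Q(v)$, the complex $T_b\Delta_1$ is a module with the character of $\Delta_1$. Therefore $T_b\delta\cong\delta$ in $\cB$.

Any path from $1$ to $b$ lies in $\cR_k$ for some $k\le0$, and both ends have height $0$. By Proposition~\ref{lower} we may assume that all its elements have height $0$.

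Suppose that $k<0$, and let $h(g)=0$. Choose a zero $w\xi$ of $\psi_g$, with $\xi\in\Omega_0$ and $w$ shortest in $wW_J$, where $J=J(\xi)$. By \eqref{psi}, $M_{g^w}$ has type $J$, so $M_{g^{ww_J}}=0$ by Lemma~\ref{sph}(1). Thus the set
\[
Y_g=\{g^x:x\in W,\ M_{g^x}=0\}\subset\cR_{k+1}
\]
is nonempty. It is connected, since the zero set of $\psi_g$ is convex and $M_{g^x}=0$ as soon as $\psi_g$ vanishes at an interior point of $xC$. For consecutive elements of the path the sets $Y_g$ meet, by \eqref{mirror}. Also $1\in Y_1$ and $b\in Y_b$. So $1$ and $b$ are joined in $\cR_{k+1}$. Repeating this, we reach $k=0$.

For $k=0$ and $h(g)=0$, formula \eqref{psi} shows that the zeros of $\psi_g$ on $\Omega$ lie in $W\rho^\vee$. They form a convex set, so there is exactly one zero $w\rho^\vee$. As $J(\rho^\vee)$ is empty, the coset of this point is the single element $g^w$. By \eqref{mirror}, this element is the same for consecutive elements of the path. At the two ends it is $1$ and $b$. Hence $b=1$.
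\end{proof}

\end{document}
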